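\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{theorem}

\title{Counting ramified coverings with several degenerate
ramification points\\
{\Large (A generalized Hurwitz formula and\\
the algebra of generating functions)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\A{{\cal A}}
\def\cH{{\cal H}}
\def\cP{{\cal P}}
\def\Q{{\mathbb Q}}
\def\Z{{\mathbb Z}}
\def\Aut{{\rm Aut}}
\def\Res{\mathop{\rm Res}}
\def\hgt{\mathop{\rm ht}}
\def\eps{\varepsilon}
\def\p{\partial}
\def\qed{{\hfill $\diamond$}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
{\theorembodyfont{\rmfamily}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
}

\begin{document}
\maketitle

\begin{abstract}
We count coverings of the sphere with poles of arbitrary orders,
a fixed list of other degenerate ramification points, and simple
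ramification elsewhere. In genus~0 their number differs from the
Hurwitz formula by a power of the degree and a polynomial. We find
the best exponent and the degree of the polynomial. For simple poles
this proves two conjectures of Zvonkine in a sharp form. We also
extend the vanishing he conjectured to a statement valid in every
genus, and his algebra of generating functions to arbitrary poles.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

Our starting point is Zvonkine's theorem~\cite{Z1} on the dependence
of Hurwitz numbers on the number of sheets.

Fix $c$ {\em special} points in the complex plane and a list
$\kappa=(\kappa_1,\dots,\kappa_c)$ of nonempty partitions. The parts
of $\kappa_i$ are the multiplicities of the critical points over the
$i$th special point, so a part $k$ stands for a cycle of length $k+1$.
Let $d_i$ be the sum and $\ell_i$ the number of the parts of
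$\kappa_i$. Put
$$
d=\sum d_i,\qquad \ell=\sum\ell_i,\qquad \delta=d-c.
$$
The number $\delta$ is the codimension of the corresponding stratum
in the Hurwitz space.

Let $\mu=(\mu_1,\dots,\mu_m)$ be positive integers with sum $n$.
The {\em Hurwitz number} $h_{g;\kappa}(\mu)$ counts, with weights
$1/|\Aut|$, the connected genus $g$ coverings with numbered poles of
orders $\mu_i$, types $\kappa_i$ over the special points, and
$$
r=n+m+2g-2-d
$$
other fixed simple ramification points. For $n$ unnumbered simple
poles we write $h_{g;\kappa}(n)=h_{g;\kappa}(1,\dots,1)/n!$.
We set $h/r!=0$ if $r<0$. Let
$$
f_{g;\kappa}=\sum_{n\ge1}\frac{h_{g;\kappa}(n)}{r!}\,q^n,\qquad
Y=\sum_{n\ge1}\frac{n^{n-1}}{n!}\,q^n,\qquad
Z=\sum_{n\ge1}\frac{n^n}{n!}\,q^n .
$$
The algebra $\A=\Q[Y,Z]$ equals $\Q[X,X^{-1}]$, where $X=1-Y$.

Theorem~2 of~\cite{Z1} says that $f_{0;\kappa}\in\A$. In~\cite{Z2}
this is extended to every genus, except for $g=1$, $c=0$.
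Equivalently, defining $A_n$ by $Z^2=\sum A_nq^n/n!$, we have
\begin{equation}\label{LQ}
\frac{h_{g;\kappa}(n)}{r!}=
\frac{L_{g;\kappa}(n)\,n^n+Q_{g;\kappa}(n)\,A_n}{n!}
\end{equation}
with a Laurent polynomial $L_{g;\kappa}$ and a polynomial
$Q_{g;\kappa}$. In the exceptional case (\ref{LQ}) holds with
$Q_{1;\emptyset}=1/(24n)$.

Section~5 of~\cite{Z1} contains two conjectures. One is that
$Q_{0;\kappa}=0$ for all~$\kappa$. The other predicts, when every
$\kappa_i$ has one part, the range of exponents of $L_{0;\kappa}$
and some of its roots. We know of no earlier proof of either. Further
cases with $c=2$ were computed by Kazarian and Lando~\cite{KL}.

For arbitrary $\mu$ and $c=0$ we have the Hurwitz formula in genus~0
(see~\cite{GJ1}) and the results of~\cite{ELSV,GJV} in higher genus.
For $c=1$ and $g=0$, Duchi, Poulalhon and Schaeffer~\cite{DPS}
obtained a polynomiality property in terms of symmetric Laurent
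polynomials. In the same case Kazarian, Lando and Zvonkine~\cite{KLZ}
found an algebra containing the generating series.

\subsection{The results}

Put $\pi_j=\sum_i\mu_i^{-j}$, so that $\pi_{-1}=n$ and $\pi_0=m$.
Our first result extends the Hurwitz formula to any number of special
points.

\begin{theorem}\label{T1}
For every $\kappa$ there is a polynomial $\cP_\kappa$ over $\Q$, of
total degree $\delta+\ell$, such that for all $m\ge1$ and all $\mu$
$$
\frac{h_{0;\kappa}(\mu)}{r!}=
\prod_{i=1}^m\frac{\mu_i^{\mu_i}}{\mu_i!}\cdot
n^{m-3-\delta}\,\cP_\kappa(n,m,\pi_1,\dots,\pi_\delta).
$$
\end{theorem}

The proof gives an algorithm for $\cP_\kappa$. For one and for two
double critical points it yields
\begin{align*}
\cP_{(2)}={}&n^2+(3m-6-\pi_1)\,n+\tfrac32(m-2)(m-3),\\
\cP_{(2),(2)}={}&n^4+(6m-16-2\pi_1)\,n^3\\
&+\bigl((m-2)(12m-49)-(6m-26)\pi_1+\pi_1^2-5\pi_2\bigr)\,n^2\\
&+(m-3)\bigl((m-2)(9m-44)-(3m-16)\pi_1\bigr)\,n\\
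&+\tfrac94(m-2)(m-3)(m-4)(m-5).
\end{align*}

For simple poles both extreme coefficients are given by products. Let
$$
C(\kappa_i)=\frac1{|\Aut\,\kappa_i|}
\prod_{k\in\kappa_i}\frac{(k+1)^{k+1}}{(k+1)!}.
$$

\begin{theorem}\label{T2}
For every $\kappa$ and all $n\ge1$ we have
$$
\frac{h_{0;\kappa}(n)}{r!}=\frac{n^{n-3-\delta}}{n!}\,P_\kappa(n),
$$
where $P_\kappa$ is a polynomial of degree $\delta+\ell$ with leading
coefficient $\prod C(\kappa_i)$ and free term
$$
P_\kappa(0)=(-1)^{\delta+\ell}\,(d+1)!\,
\prod_{i=1}^c\frac{(d_i+\ell_i-1)!}{(d_i+1)!}\,C(\kappa_i).
$$
It is divisible by $(n-1)\cdots(n-n_0)$, where $n_0$ is the largest of
the numbers $[(d+1)/2]$ and $d_i+\ell_i-1$.
\end{theorem}

This proves both conjectures of~\cite{Z1}. Since $P_\kappa(0)\ne0$,
the exponent of $n$ in Theorems~\ref{T1} and~\ref{T2} is optimal for
every $\kappa$. The four formulas of~\cite[Theorem~1]{Z1} have free
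terms $270$, $-2880$, $35840$ and $17010$, in agreement with the theorem.

To pass to higher genus, we allow some of the $\kappa_i$ to be empty,
let $c$ count the nonempty ones, and encode $\kappa$ by the monomial
$y^\kappa=\prod_i\prod_{k\in\kappa_i}y_{i,k}$. Put
$K=\max(0,5g-5+2\ell)$.

\begin{theorem}\label{T3}
{\rm(i)} If $c\ge1$, then $f_{g;\kappa}$ is a linear combination of
the $X^j$ with $-K\le j\le\delta+3-2g$.

{\rm(ii)} There is a series $\gamma\in\Q[[y]]$, independent of $g$,
such that
$$
\sum_\kappa Q_{g;\kappa}(n)\,y^\kappa=e^{n\gamma}\,Q_g(n).
$$
Here $Q_0=0$, $Q_1=1/(24n)$, and for $g\ge2$ the factor $Q_g$ is a
polynomial in $n$ over $\Q[[y]]$ of degree at most $(5g-7)/2$.
Coefficientwise,
$$
\gamma=\lim_{n\to\infty}\frac1n\log\sum_\kappa
n^{-\delta}P_\kappa(n)\,y^\kappa .
$$
\end{theorem}

Thus the vanishing in genus~0 is the first case of a degree bound that
does not depend on $\kappa$. In genus~1 the coefficient of $A_n$ is
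determined by genus~0; for instance, $Q_{1;(2),(2)}=(27n-56)/32$.

For $c=1$, part~(i) follows from a formula of Kazarian (see~\cite{Z2}).
For $c\le2$ and $2g\ge\delta+3$, Li~\cite{Li}, extending~\cite{DYZ},
proved that $f_{g;\kappa}$ is a polynomial in $X^{-1}$ of degree $K$.
By Theorem~\ref{T2} the bound $\delta+3-2g$ is attained in genus~0.
We do not claim this for $g>0$.

Finally we allow any genus and any poles. Introduce variables $x_b$,
$b\ge1$, put $p_b=b!\,x_b/b^b$, and let
$$
F_{g;\kappa}=\sum_{m\ge1}\frac1{m!}\sum_\mu
\frac{h_{g;\kappa}(\mu)}{r!}\,p_{\mu_1}\cdots p_{\mu_m}.
$$
As in~\cite{GJV}, define series $s$ and $\phi_j$, $j\in\Z$, by
$\phi_j=\sum_b b^jx_be^{bs}$ and $s=\phi_0$.

\begin{theorem}\label{T4}
For all $g\ge0$ and $c\ge1$, the series $(1-\phi_1)^KF_{g;\kappa}$ is a
polynomial in finitely many $\phi_j$, $j\in\Z$. For each $m$, the
number $h_{g;\kappa}(\mu)/r!$ is the product of
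$\prod\mu_i^{\mu_i}/\mu_i!$ and a Laurent polynomial in
$\mu_1,\dots,\mu_m$.
\end{theorem}

At $x=(q,0,0,\dots)$ every $\phi_j$ becomes $Y$, and we recover
Zvonkine's theorem.

Section~\ref{S2} collects some formal calculus. In Sections~\ref{S3}
and~\ref{S4} we write the generating function as a sum over graphs in
two ways. The first controls its behavior at $Y=1$, and the second at
$Y=\infty$. Theorems~\ref{T1} and~\ref{T2} are proved in
Section~\ref{S5}, and Theorems~\ref{T3} and~\ref{T4} in
Section~\ref{S6}.

\section{Operations on generating functions}\label{S2}

Here we fix notation and prove four elementary lemmas. We write
$F_g=\sum_\kappa F_{g;\kappa}y^\kappa$ and $F=\sum\eps^gF_g$. Further,
$$
\p_b=\frac{\p}{\p x_b},\qquad
\p_\mu=\p_{\mu_1}\cdots\p_{\mu_m},\qquad D=\sum b\,x_b\p_b .
$$
The length of a list $\mu$ is $l(\mu)$, its sum is $|\mu|$, and
$x_\mu=\prod x_{\mu_i}$. The words {\em for simple poles} mean that we
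set $x=(q,0,0,\dots)$. Then $F_g$ becomes
$f_g=\sum f_{g;\kappa}y^\kappa$ and $D$ becomes $q\,\p/\p q$.
A series is $O(y)$ if it vanishes at $y=0$.

\subsection{Sums over graphs}

Let $W=\sum\eps^gW_g(t)$ and $B=\sum\eps^gB_g(\eta)$ be series in two
sets of variables $t_k$, $\eta_k$. Suppose that $B=O(y)$ and that the
coefficient in $B$ of each monomial in the remaining parameters is a
polynomial in $\eta$ and $\eps$. Define $B*W$ by
$$
e^{(B*W)/\eps}=e^{B(\eps\,\p/\p t)/\eps}\,e^{W(t)/\eps}\Big|_{t=0}.
$$

By a {\em graph} we mean a connected bipartite graph with black and
white vertices, an index $k$ on each edge, and a genus $g_v\ge0$ at
each vertex. Its genus is $\sum g_v$ plus its first Betti number.
A white vertex contributes the derivative of $W_{g_v}$ with respect to
the variables indexed by its edges. A black vertex contributes the
similar derivative of $B_{g_v}$. The {\em weight} of the graph is the
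product of these contributions divided by the number of automorphisms.
A graph is {\em reduced} if it has no vertex of genus~0 and valency~1.

\begin{lemma}\label{graphs}
{\rm(i)} We have $B*W=\sum_{g\ge0}\eps^g(B*W)_g$, where $(B*W)_g$ is the
sum of the weights of the graphs of genus $g$, taken at $t=\eta=0$.

{\rm(ii)} Let $(t,\eta)$ be the unique solution of
\begin{equation}\label{saddle}
t_k=\frac{\p B_0}{\p\eta_k}(\eta),\qquad
\eta_k=\frac{\p W_0}{\p t_k}(t).
\end{equation}
Then $(B*W)_0=W_0(t)+B_0(\eta)-\sum t_k\eta_k$. For $g\ge1$, the series
$(B*W)_g$ is the sum of the weights of the reduced graphs of genus $g$,
taken at $(t,\eta)$.

{\rm(iii)} If only $W$ depends on some parameter, then the derivative
of $(B*W)_0$ in this parameter is the partial derivative of $W_0$ at $t$.
\end{lemma}

\paragraph{Proof.}
Part~(i) is Wick's theorem. The system (\ref{saddle}) is solved by
iteration, since $B=O(y)$. The iteration shows that $t_k$ and $\eta_k$
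are the sums over genus~0 trees with a free half-edge of index $k$ at a
black or a white root, respectively. So the three terms in~(ii) count
trees with a marked white vertex, black vertex, or edge. A tree has one
more vertex than it has edges, which gives the formula for $(B*W)_0$.
A graph of positive genus is obtained from a unique reduced graph by
attaching such trees. By Taylor's formula this moves the argument from
$0$ to $(t,\eta)$. Part~(iii) holds because the expression for
$(B*W)_0$ is stationary in $t$ and $\eta$. \qed

\bigskip

For a polynomial $G(w)$ put
$\langle G\rangle_b=\frac{b!}{b^b}[w^b]\,G(w)e^{bw}$. Thus
\begin{equation}\label{bracket}
\langle w^k\rangle_b=\prod_{i=0}^{k-1}\Bigl(1-\frac ib\Bigr)
\end{equation}
is a polynomial in $1/b$ of degree $\max(k-1,0)$.

\begin{lemma}\label{laplace}
Let $a(w)=O(y)$ be a series in $y$ whose coefficients are polynomials
in $w$. Let $\gamma(a)$ be the value of $w-1-\log w+a(w)$ at its
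critical point $w=1+O(y)$. Then for every polynomial $G$, the
coefficients of the series
$e^{-b\gamma(a)}\langle Ge^{ba}\rangle_b$ are polynomials in $1/b$.
\end{lemma}

\paragraph{Proof.}
We have $\langle e^{btw}\rangle_b=(1+t)^b$. Apply Lemma~\ref{graphs}
with $\eps=1/b$, $W=\log(1+t)$ and $B=a+\omega G$, treating $\omega$ as
one of the $y$. We obtain
$$
\log\langle e^{b(a+\omega G)}\rangle_b=\sum_{g\ge0}b^{1-g}(B*W)_g,
$$
and each monomial in $y,\omega$ occurs for finitely many $g$. The second
equation in (\ref{saddle}) reads $\eta=1/(1+t)$, whence
$(B*W)_0=\gamma(B)$. Now differentiate at $\omega=0$. \qed

\subsection{Lagrange inversion and residues}

Put $U_j(\sigma)=\sum_b b^{-j}x_be^{b\sigma}$. On polynomials in the
$U_j$, the derivative in $\sigma$ is
$G'=\sum U_{j-1}\,\p G/\p U_j$. For such a polynomial let
$$
\langle G\rangle_\mu=
n^{-m}\,\p_\mu\bigl(G\,e^{nU_0}\bigr)\Big|_{\sigma=0,\;x=0}.
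$$

\begin{lemma}\label{lagrange}
Let $G,\Phi\in\Q[U_0,U_1,\dots][[y]]$, $\Phi=O(y)$, and let $\sigma$ be
the solution of $\sigma=U_0+\Phi$. Then
$$
\p_\mu\,G(U(\sigma))\big|_{x=0}=
n^{m-1}\langle G'e^{n\Phi}\rangle_\mu .
$$
For simple poles every $U_j$ equals $u=qe^\sigma$, and this becomes
$$
[q^n]\,G=\frac{n^{n-1}}{n!}
\Bigl\langle u\,\frac{dG}{du}\,e^{n\Phi}\Bigr\rangle_n .
$$
\end{lemma}

\paragraph{Proof.}
By Lagrange's formula, $G(U(\sigma))$ is the value at $\sigma=0$ of
$$
G+\sum_{k\ge1}\frac1{k!}\,
\p_\sigma^{k-1}\bigl(G'\,(U_0+\Phi)^k\bigr).
$$
On the coefficient of $x_\mu$ the operator $\p_\sigma$ acts as
multiplication by $n$. \qed

\bigskip

We will often substitute $z+\theta(z)$ for $z$, where $\theta$ is a
series without free term in some parameters. Taylor's formula gives
\begin{equation}\label{subst}
G(z+\theta)\,d(z+\theta)-G(z)\,dz=
d\sum_{k\ge1}G^{(k-1)}(z)\,\frac{\theta^k}{k!}.
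\end{equation}
In particular, such substitutions preserve residues, even if the
coefficients of $\theta$ have poles.

By~\cite{Z1}, the algebra $\A$ is spanned by $1$, the $D^kZ$ with
$k\in\Z$, and the $D^k(Z^2)$ with $k\ge0$. For $f\in\A$, let $Q[f](n)$
be the coefficient of $A_n$, as in (\ref{LQ}). Put
$$
S=-1-\log q=Y-1-\log Y.
$$

\begin{lemma}\label{residue}
We have $Q[f](n)=\Res_{Y=1}f\,e^{nS}dS$. Suppose that
$q=ue^{-u-\Psi(u)}$, where $\Psi\in\Q[u][[y]]$ is $O(y)$. Then
$u\in\A[[y]]$, and the residue may be computed at $u=1$, with
$S=u-1-\log u+\Psi(u)$.
\end{lemma}

\paragraph{Proof.}
We have $Z=Y/(1-Y)$ and $dS=-dY/Z$. Hence the residue equals $0$, $0$,
$1$ for $f=1$, $Z$, $Z^2$. Since $D=-d/dS$, applying $D$ to $f$
multiplies the residue by $n$. This proves the formula.

Writing $u=Ye^\omega$, we obtain
$(1-Y)\,\omega=Y(e^\omega-1-\omega)+\Psi(Ye^\omega)$. Iteration gives a
solution $\omega=O(y)$ in $\A[[y]]$, so (\ref{subst}) applies. \qed

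\section{Reduction to single Hurwitz numbers}\label{S3}

Here we merge all the special points with $\infty$. This is the
degeneration used in~\cite{Z1,Z2}. We apply it to all $\kappa$ at once
and then sum the trees.

Let $H=F|_{y=0}$, $\xi_b=x_be^{bs}$ and $\Delta=1-\phi_1$. The Hurwitz
formula states that $\p_\mu H_0|_{x=0}=n^{m-3}$. By Lagrange's formula,
$\p_\mu s=n^{m-1}$ and $\p_\mu e^{as}=a(a+n)^{m-1}$ at $x=0$. Hence
\begin{equation}\label{H0}
D^2H_0=s,\qquad \p_aDH_0=\frac{e^{as}}a,\qquad
\p_a\p_bH_0=\frac{e^{(a+b)s}}{a+b}.
\end{equation}
The last two identities imply
$$
\p_aH_0=e^{as}\Bigl(\frac1{a^2}-\sum_b\frac{b\,\xi_b}{a(a+b)}\Bigr).
$$
We also use two known results. First,
$H_1=-(\log\Delta+s)/24$~\cite{GJ2}. Second, for $g\ge2$ the series
$H_g$ is a finite linear combination of the fractions
$\phi_{j_1}\cdots\phi_{j_k}/\Delta^{2g-2+k}$ with
$k\le3g-3$~\cite{GJV}.

\begin{lemma}\label{single}
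Let $l=l(\nu)$, and suppose that $l\ge1$ or $g\ge2$. Put
$K_{g,l}=\max(0,5g-5+2l)$. Then
$\p_\nu H_g=e^{|\nu|s}N/\Delta^{K_{g,l}}$, where $N$ is a series in the
$\xi_b$ whose monomials have at most $K_{g,l}+2-2g-l$ factors.
\end{lemma}

\paragraph{Proof.}
Differentiate the formulas above, using $\p_as=e^{as}/\Delta$ and
$\p_a\phi_j=e^{as}(a^j+\phi_{j+1}/\Delta)$. \qed

\begin{proposition}\label{glue}
We have $F=B*W$, where $W(t)=H(x+t)$ and $B$ is a sum, with rational
coefficients, of monomials $\eps^gy^\kappa x_\mu\eta_\nu$ such that
$$
c\ge1,\qquad |\mu|=|\nu|\ge1,\qquad l(\mu)+l(\nu)=d+2-2g.
$$
\end{proposition}

\paragraph{Proof.}
Cut the sphere into a disc containing the $r$ simple ramification points
and a disc containing $\infty$ and the special points. A possibly
disconnected covering consists of coverings of the two discs and an
identification of their boundaries. Coverings of the first disc are
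enumerated by $e^{H/\eps}$. Gluing along a circle of degree $b$ amounts
to applying $\eps b\,\p/\p p_b$ to this series.

A connected covering of the second disc that is unramified over the
special points is cyclic. Together, these components give the operator
$\exp\sum x_b\,\p/\p t_b$, which replaces $H(t)$ by $H(x+t)$. The other
components form $B$. The condition on $l(\mu)+l(\nu)$ is the
Riemann--Hurwitz formula. \qed

\begin{proposition}\label{lambert}
There are series $\Psi=O(y)$ and $\Delta=1-u+O(y)$ in $\Q[u][[y]]$ with
the following properties. If $q=ue^{-u-\Psi(u)}$, then
$$
D^2f_0,\qquad f_1+\tfrac1{24}\log\Delta,\qquad
\Delta^{5g-5}f_g\quad(g\ge2)
$$
belong to $\Q[u][[y]]$. Moreover, $u\,dS/du$ is the product of $\Delta$
and a unit of this ring.
\end{proposition}

\paragraph{Proof.}
Take simple poles in Proposition~\ref{glue}, and replace $t_b$ by
$q^bt_b$ and $\eta_b$ by $q^{-b}\eta_b$. Then $B$ no longer depends on
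$q$, each of its coefficients in $y$ is a polynomial, and
$W=H(q+qt_1,q^2t_2,\dots)$. Evaluate $s$, $\xi_b$ and $\Delta$ at this
point and put $u=qe^s$. Then $\xi_1=(1+t_1)u$ and $\xi_b=t_bu^b$ for
$b\ge2$, so that
\begin{equation}\label{uq}
\log(u/q)=u+\sum t_bu^b,\qquad \Delta=1-u-\sum b\,t_bu^b .
\end{equation}
By Lemma~\ref{single}, the derivatives of $W_g$ in $t$ have the form
$u^{|\nu|}N/\Delta^{K_{g,l}}$.

The first derivatives of $W_0$ have no denominator. Regarding $u$ as an
independent variable, we can therefore solve (\ref{saddle}) in
$\Q[u][[y]]$. Each monomial in $y$ occurs in finitely many $t_b$. We put
$\Psi=\sum t_bu^b$.

Denote the total derivative $q\,d/dq$ by a dot. Equations
(\ref{saddle}) and (\ref{H0}) give
$$
\dot t_a=\sum_b\frac{\p^2B_0}{\p\eta_a\p\eta_b}\,\dot\eta_b,\qquad
\dot\eta_b=\frac{u^b}b+\sum_a\frac{u^{a+b}}{a+b}\,\dot t_a .
$$
Since $B=O(y)$, it follows that $\dot t_a\in\Q[u][[y]]$. By
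Lemma~\ref{graphs}(iii) and (\ref{H0}), the series
$D^2f_0=u+\Psi+\sum u^b\dot t_b/b$ lies in this ring too.
Differentiating (\ref{uq}) we find
$\Delta\,\dot u/u=1+\sum u^b\dot t_b$, which proves the assertion
about~$S$.

Now let $g\ge1$. Each monomial in $y$ comes from finitely many reduced
graphs. In such a graph, with valencies $l_v$, the numbers $2g_v-2+l_v$
are nonnegative and add up to $2g-2$. Since
$K_{g_v,l_v}\le\frac52(2g_v-2+l_v)$, the weight lies in
$\Delta^{5-5g}\Q[u][[y]]$. The only exception is the isolated white
vertex of genus~1, whose weight is $-(\log\Delta+u+\Psi)/24$. \qed

\section{Reduction to contents of Young diagrams}\label{S4}

Here we give the second sum over graphs. It treats each special point
separately, and this is what produces the exponent $d-c$. The idea of
replacing conjugacy classes by power sums is that of completed
cycles~\cite{OP}.

\subsection{The second sum over graphs}

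Let $M_k(\lambda)$, $k\ge0$, be the sum of the $k$th powers of the
contents of the boxes of a Young diagram $\lambda$. Put $\eps=\hbar^2$
and $\psi(z)=z+\sum_{k\ge0}t_kz^k$. From now on $W$ is defined by
$$
e^{W/\eps}=\tau=\sum_\lambda
\frac{\dim\lambda}{|\lambda|!\,\hbar^{|\lambda|}}\;s_\lambda(p/\hbar)\,
\exp\sum_{(i,j)\in\lambda}\psi\bigl(\hbar(j-i)\bigr),
$$
where $s_\lambda$ is the Schur function. Note that $DW=\p W/\p t_0$.

Let $\varsigma(z)=e^{z/2}-e^{-z/2}$. It is well known
(see~\cite[Section~2]{BDKS}) that $s_\lambda(p)$ is an eigenvector, with
eigenvalue $\sum_kM_k(\lambda)z^k/k!$, of the operator
$$
\frac1{\varsigma(z)^2}\left([\zeta^0]\,
\exp\Bigl(\sum_b\frac{\varsigma(bz)}b\,p_b\zeta^{-b}\Bigr)
\exp\Bigl(\sum_b\varsigma(bz)\,\zeta^b\frac{\p}{\p p_b}\Bigr)-1\right).
$$
Hence, with some rational constants,
\begin{equation}\label{evol}
\eps\frac{\p\tau}{\p t_k}=
\sum_{\substack{|\mu|=|\nu|\ge1\\ 2g+l(\mu)+l(\nu)=k+2}}
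{\rm const}\cdot\eps^g\,p_\mu\prod_i
\Bigl(\eps\frac{\p}{\p p_{\nu_i}}\Bigr)\tau .
\end{equation}
For $\psi=0$ we have $W=p_1$. By (\ref{evol}), $W$ is therefore a power
series in $\eps$, and its free term satisfies the Hamilton--Jacobi
equations $\p W_0/\p t_k=\cH_k(p,\p W_0/\p p)$, where
\begin{equation}\label{HJ}
\cH_k(p,p^*)=\frac{[\zeta^0]\,\Theta^{k+2}}{(k+1)(k+2)},\qquad
\Theta=\sum_{b\ge1}\bigl(p_b\zeta^{-b}+b\,p_b^*\zeta^b\bigr).
\end{equation}

\begin{proposition}\label{contents}
We have $F=V*W$, where
$$
V=\sum_i\sum_{\kappa_i\ne\emptyset}
\Bigl(\prod_{k\in\kappa_i}y_{i,k}\Bigr)V_{\kappa_i}(\eta,\eps).
$$
The polynomial $V_{\kappa_i}$ vanishes at $\eta=0$ and is homogeneous of
degree $d_i+2$ for $\deg\eta_k=k+2$, $\deg\eps=2$.
\end{proposition}

\paragraph{Proof.}
Let $\chi_{\kappa_i}(\lambda)$ be the scalar by which the sum of all
permutations of type $\kappa_i$ acts in the representation $\lambda$.
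For transpositions it equals $M_1$. We have $2g-2=r+d-n-m$. So the
Frobenius formula shows that $e^{F/\eps}$ is obtained from $\tau|_{t=0}$
by inserting, for each $i$, the factor
$\sum_{\kappa_i}\hbar^{d_i}\chi_{\kappa_i}(\lambda)
\prod_{k\in\kappa_i}y_{i,k}$.
Write the logarithm of this factor in the same form, with
$\chi^\circ_{\kappa_i}$ in place of $\chi_{\kappa_i}$. The
$\chi_{\kappa_i}$ are polynomials in the $M_k$~\cite{CGS}, and hence so
are the $\chi^\circ_{\kappa_i}$.

We claim that $\chi^\circ_{\kappa_i}$ has degree at most $d_i+2$ for
$\deg M_k=k+2$. The argument is that of~\cite{DFS}. Let $\rho$ be a
permutation of $d_i+\ell_i$ elements of type $\kappa_i$. By the
Stanley--F\'eray formula~\cite[Theorem~2]{FS}, the product of
$\chi_{\kappa_i}(\lambda)$ and the order of the centralizer of $\rho$
equals
$$
\sum_{\rho_1\rho_2=\rho}{\rm sgn}(\rho_1)\,N^\lambda(\rho_1,\rho_2).
$$
Here $N^\lambda$ counts the ways to assign columns to the cycles of
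$\rho_1$ and rows to the cycles of $\rho_2$ so that any two intersecting
cycles give a box of $\lambda$. Each summand is multiplicative over the
orbits of $\langle\rho_1,\rho_2\rangle$. So $\chi^\circ_{\kappa_i}$ is
given by the same sum over transitive pairs. In such a pair, $\rho_1$
and $\rho_2$ have at most $d_i+2$ cycles in all, by Riemann--Hurwitz.

If we dilate $\lambda$ by an integer factor $a$, then
$\chi^\circ_{\kappa_i}$ is therefore $O(a^{d_i+2})$, while
$a^{-k-2}M_k$ tends to $\iint_\lambda(j-i)^k\,di\,dj$. These integrals
are algebraically independent, since any finite set of them fills an open
set as $\lambda$ runs over continuous diagrams. The claim follows.

Transposing $\lambda$ shows that all monomials of
$\chi^\circ_{\kappa_i}$ have degrees of the same parity as $d_i$. Thus
$\hbar^{d_i}\chi^\circ_{\kappa_i}=V_{\kappa_i}(\eta,\eps)/\eps$, where
$\eta_k=\hbar^{k+2}M_k$. Taking $\lambda=\emptyset$ gives
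$V_{\kappa_i}(0,\eps)=0$. Finally, inserting $\eta_k$ into $\tau$ is the
same as applying $\eps\,\p/\p t_k$. \qed

\subsection{The white vertices of genus 0}

Equations like those below are known as string equations;
see~\cite{T,BCCG}. We derive the form we need. Subscripts $\ge0$ and
$<0$ refer to powers of~$w$.

\begin{proposition}\label{string}
There is a series $\Lambda=w+\sum_{j\ge0}v_jw^{-j}$, with
$v_j\in\Q[[p,t]]$, such that
\begin{equation}\label{str1}
v_j=\sum_bp_b\,[w^{b-j}]\,e^{b\,\psi(\Lambda)_{\ge0}},
\end{equation}
\begin{equation}\label{str2}
\frac{\p W_0}{\p t_k}=
\frac{[w^0]\,\Lambda^{k+2}\bigl(1-w\p_w\psi(\Lambda)_{\ge0}\bigr)}
{(k+1)(k+2)}=
\frac{[w^0]\,\Lambda^{k+2}\bigl(1+w\p_w\psi(\Lambda)_{<0}\bigr)}
{(k+1)(k+2)}.
\end{equation}
\end{proposition}

\paragraph{Proof.}
In this proof we take $\psi=\sum t_kz^k$. All series will be homogeneous
for $\deg t_k=-k$, $\deg p_b=b+1$, $\deg\zeta=\deg w=1$. So the
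substitution $t_1\mapsto1+t_1$ can be made at the end.

Take new variables $p_b^0$, put $\Theta_0=\zeta+\sum p_b^0\zeta^{-b}$,
and define $\Theta$ by
$$
\Theta(\zeta)=\Theta_0\bigl(\zeta\,e^{\psi(\Theta(\zeta))}\bigr).
$$
This is a series in $p^0$ and $t$ whose coefficients are Laurent
polynomials in $\zeta$. It satisfies
$\p\Theta/\p t_k=\Theta^k\,\zeta\p_\zeta\Theta$, so
$[\zeta^0]\,\Theta=0$. Write $\Theta$ as in (\ref{HJ}). The last
differential equation becomes
$$
\frac{\p p_b}{\p t_k}=-\frac{\p\cH_k}{\p p_b^*},\qquad
\frac{\p p^*_b}{\p t_k}=\frac{\p\cH_k}{\p p_b}.
$$
These are the characteristics of the Hamilton--Jacobi equations. The
equality $p_b^*=\p W_0/\p p_b$ holds at $t=0$, hence for all $t$.
Since $p_b=p_b^0+O(t)$, we can take $p,t$ as independent variables.

Now define $\Lambda$ by
$\Lambda=\Theta_0(w\,e^{\psi(\Lambda)_{<0}})$. It has the required form.
Put $\zeta(w)=w\,e^{-\psi(\Lambda)_{\ge0}}$. Then
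$\Lambda=\Theta_0(\zeta(w)e^{\psi(\Lambda)})$, so
$\Lambda=\Theta(\zeta(w))$ by uniqueness. The series $\zeta(w)$ contains
only positive powers of $w$. Comparing the nonpositive powers in
$\Lambda=\Theta(\zeta(w))$ thus gives (\ref{str1}).

The first equality in (\ref{str2}) comes from substituting $\zeta(w)$ in
$\Res\Theta^{k+2}d\zeta/\zeta$. The second holds because
$\Res\Lambda^{k+2}d\psi(\Lambda)=0$. \qed

\section{Proofs of the formulas in genus 0}\label{S5}

Here we solve (\ref{saddle}) for $V*W$ in terms of the $U_j$ and
estimate the solution.

\subsection{A closed system of equations}

Put $a(w)=\sum a_iw^i=\sum_kt_k(\Lambda^k)_{\ge0}$, so that
$\psi(\Lambda)_{\ge0}=w+v_0+a(w)$. Equation (\ref{str1}) reads
$v_j=\sum_bx_be^{bv_0}E_j(b)$. By Lemma~\ref{laplace},
$$
E_j(b)=\langle w^je^{ba(w)}\rangle_b=
e^{b\gamma(a)}\sum_{i\ge0}\beta_{ji}(a)\,b^{-i}
$$
with some universal series $\beta_{ji}$. Let $\sigma=v_0+\gamma(a)$ and
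$U_i=U_i(\sigma)$, and write $V_0=V|_{\eps=0}$. We obtain
\begin{equation}\label{system}
t_k=\frac{\p V_0}{\p\eta_k},\qquad
a_i=\sum_kt_k\,[w^i]\Lambda^k,\qquad
v_j=\sum_i\beta_{ji}(a)\,U_i ,
\end{equation}
and $\eta_k$ is given by (\ref{str2}).

Regard the $U_i$ as independent variables. Since $V=O(y)$, computing
$t$, $a$, $v$, $\eta$ in turn gains one order in $y$. So the system has
a unique solution in $\Q[U_0,U_1,\dots][[y]]$. At $y=0$ we have
$v_0=v_1=U_0$, $v_2=U_0-U_1$ and $\eta_0=U_1-U_0^2/2$. Put
$$
G=\eta_0,\qquad \Phi=v_0+\gamma(a)-U_0=O(y).
$$
Then $\sigma=U_0+\Phi$, and $DF_0=G$ by Lemma~\ref{graphs}(iii).
Lemma~\ref{lagrange} gives
\begin{equation}\label{R}
R:=n^{3-m}\,\p_\mu F_0\big|_{x=0}=n\,\langle G'e^{n\Phi}\rangle_\mu .
\end{equation}
The polynomial of Theorem~\ref{T1} will be
$\cP_\kappa=n^\delta\,[y^\kappa]R$.

\begin{definition}
The {\em height} of a monomial $y^\kappa b^{-k}U_{j_1}\cdots U_{j_l}$ is
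$k+\sum(j_i+1)-\delta(\kappa)$. The same definition applies with $n$ in
place of $b$. The height $\hgt$ of a series is the supremum of the
heights of its monomials.
\end{definition}

When monomials $y^\kappa$ are multiplied, $d$ is additive and $c$ is
subadditive. So the height of a product is at most the sum of the
heights.

\begin{lemma}\label{height}
We have
$$
\hgt t_k\le1-k,\quad \hgt a_i\le1-i,\quad
\hgt v_j\le\max(j,1),\quad \hgt\eta_k\le k+2,
$$
and $\hgt(\gamma(a)-a_0)\le0$. In particular, $\hgt\Phi\le1$ and
$\hgt G'\le1$.
\end{lemma}

\paragraph{Proof.}
We check that each step of the iteration preserves these bounds.

The monomial in $y$ that multiplies $V_{\kappa_i}$ has height $1-d_i$,
and $\p V_{\kappa_i}/\p\eta_k$ has height at most $d_i-k$. This gives
the bound for $t_k$.

The coefficient $[w^i]\Lambda^k$ is homogeneous of degree $k-i$ for
$\deg v_j=j+1$. So its height is at most $k-i$, which gives the bound
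for $a_i$. If $i<0$, each of its monomials contains some $v_j$ with
$j\ge1$, and the height is at most $k-i-1$. Hence
$[w^{-i}]\psi(\Lambda)$ has height at most $i$ for $i\ge1$. The second
expression in (\ref{str2}) now gives the bound for $\eta_k$.

The series $E_j(b)$ is a linear combination of the terms
$b^Ja_{i_1}\cdots a_{i_J}\langle w^{j+I}\rangle_b$, where
$I=i_1+\dots+i_J$. By (\ref{bracket}), such a term has height at most
$\max(j-1,-I)$. Thus $\hgt E_j\le\max(j-1,0)$ and
$\hgt(e^{-ba_0}E_0-1)\le-1$. Now $b\gamma(a)$ is the part of $\log E_0$
that is linear in $b$. Hence $\hgt(\gamma(a)-a_0)\le0$, and
$e^{-b\gamma(a)}E_j$ has height at most $\max(j-1,0)$. Replacing
$b^{-i}$ by $U_i$ adds~1 to the height. This gives the bound for~$v_j$.
\qed

\subsection{Arbitrary poles}

\paragraph{Proof of Theorem~\ref{T1}.}
The definition of $\langle\;\rangle_\mu$ gives
\begin{equation}\label{moments}
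\Bigl\langle\exp\Bigl(n\sum z_jU_j\Bigr)\Bigr\rangle_\mu=e^{n\Omega(z)},
\qquad
\Omega=\frac1n\sum_{i=1}^m\log\Bigl(1+\sum_jz_j\mu_i^{-j}\Bigr).
\end{equation}
The coefficient of $z_{j_1}\cdots z_{j_l}$ in $\Omega$ is a rational
multiple of $\pi_{j_1+\dots+j_l}/n$. So
$n^l\langle U_{j_1}\cdots U_{j_l}\rangle_\mu$ is a universal linear
combination of the products $\prod_I\pi_{j(I)}$. Here $I$ runs over the
blocks of a partition of $\{1,\dots,l\}$, and $j(I)=\sum_{i\in I}j_i$.
We substitute this in (\ref{R}). Let $y^\kappa n^kU_{j_1}\cdots U_{j_l}$
be a monomial of $nG'e^{n\Phi}$. At most one $j_i$ equals $-1$, and the
others are nonnegative.

{\em The power of $n$.} By Lemma~\ref{height} our monomial has height at
most~0, that is,
$$
k-l\ge-\delta+\sum_Ij(I).
$$
If no $j(I)$ is negative, then $k-l\ge-\delta$. Otherwise exactly one
$j(I)$ equals $-1$. Then $k-l\ge-\delta-1$, and this block supplies a
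factor $\pi_{-1}=n$. So $n^\delta[y^\kappa]R$ is a polynomial in
$n,m,\pi_1,\pi_2,\dots$

{\em The variables.} Both $G'$ and $\Phi$ have height at most~1. So in
any of their monomials containing $y^{\kappa'}$, the nonnegative indices
of the $U_j$ add up to at most $\delta(\kappa')$. It follows that
$j(I)\le\delta$ for every block.

{\em The degree.} Give $n$ and all $\pi_j$ degree~1, so that the
coefficients of $\Omega$ have degree~0. By (\ref{moments}) and
Lemma~\ref{graphs}(i) with $\eps=1/n$, the coefficients of
$\log\langle e^{n(\Phi+\omega G')}\rangle_\mu$ have degree at most~1.
Differentiating at $\omega=0$, we get $R=R_1e^{R_2}$, where the
coefficients of $R_1$ and $R_2$ have degree at most~1 and $R_2=O(y)$.
At $y=0$,
$$
R_1=n\langle U_0-U_0U_{-1}\rangle_\mu=m-(m-1)=1.
$$
Since $y^\kappa$ has $\ell$ factors, $[y^\kappa]R$ has degree at most
$\ell$. Thus $\deg\cP_\kappa\le\delta+\ell$. Equality follows from the
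leading coefficient in Theorem~\ref{T2}, which is computed below. \qed

\begin{example}
We have $\chi_{(2)}=M_2-M_0(M_0-1)/2$, so that
$V_{(2)}=\eta_2-\eta_0^2/2+\eps\eta_0/2$. Denote the derivatives of
$W_0$ at $t=0$ by upper indices. The sum over trees gives
$$
F_{0;(2)}=W^{[2]}-\tfrac12\bigl(W^{[0]}\bigr)^2,\qquad
F_{0;(2),(2)}=W^{[2,2]}-2W^{[0]}W^{[0,2]}+\bigl(W^{[0]}\bigr)^2W^{[0,0]}.
$$
Proposition~\ref{string} and Lemma~\ref{lagrange} turn these expressions
into the two polynomials shown in the introduction.
\end{example}

\subsection{Simple poles}

\paragraph{Proof of Theorem~\ref{T2}.}
The formula holds with $P_\kappa(n)=\cP_\kappa(n,\dots,n)$. There are no
coverings if $2n-2<d$ or $n<d_i+\ell_i$, and this gives the
divisibility. For $c=1$ the Hurwitz formula says that
\begin{equation}\label{c1}
P_\kappa(n)=C(\kappa_1)\,(n-1)\cdots(n-d-\ell+1).
\end{equation}

{\em The leading coefficient.} Apply Lemma~\ref{lagrange} to the series
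$D^2f_0$ of Proposition~\ref{lambert}, and then apply
Lemma~\ref{laplace}. Putting $\gamma=\gamma(\Psi)$, we obtain
\begin{equation}\label{gamma}
R=\sum_\kappa n^{-\delta}P_\kappa(n)\,y^\kappa\;\in\;
e^{n\gamma}\,\Q[1/n][[y]].
\end{equation}
At $y=0$ we have $R=1$. So the coefficient of $n^\ell y^\kappa$ in $R$
is that of $y^\kappa$ in the exponential of the linear part of $\gamma$.
By (\ref{c1}), this linear part is $\sum y_{i,k}(k+1)^{k+1}/(k+1)!$.
Hence the leading coefficient is $\prod C(\kappa_i)$.

{\em The free term.} We need the terms of height~0 in $R$. Return to
(\ref{system}), set every $U_j$ equal to $u$, and give $u$ height~1.
The bounds of Lemma~\ref{height} remain valid. We now have
$v_j=ue^{-\gamma(a)}E_j(1)$. Writing $v=v_0$, we find
$$
\Lambda=w+v+v_1/w,\qquad v=(1+a_1)\,v_1=u\,(1+O(y)).
$$
Since $\hgt v\le1$, we can express $u$ through $v$, and heights are the
same in both variables.

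A monomial of $[w^i]\Lambda^k$ with $j$ factors $v_1$ has height at most
$k-i-j$, and $j\ge-i$. Therefore, modulo terms of height at most $k+1$,
the first expression in (\ref{str2}) gives
$$
\eta_k\equiv\frac{v^{k+2}-(k+2)(1+a_1)\,v_1v^{k+1}}{(k+1)(k+2)}
=-\frac{v^{k+2}}{k+2}.
$$
In particular, $G\equiv-v^2/2$. Next, modulo terms of height at most~0,
the homogeneity of $V_{\kappa_i}$ gives
$$
\sigma\equiv v+a_0\equiv v+\sum_kt_kv^k\equiv v+\theta(v),\qquad
\theta(v)=\sum_i\sum_{\kappa_i\ne\emptyset}
\alpha(\kappa_i)\,v^{d_i}\prod_{k\in\kappa_i}y_{i,k},
$$
with some rational constants $\alpha(\kappa_i)$.

For $k\ge1$, the term of greatest height in $\langle u^k\rangle_n$ is
$$
(-1)^{k-1}(k-1)!\,n^{1-k}=n\int_{-\infty}^0u^{k-1}e^{nu}\,du .
$$
So, modulo terms of negative height, (\ref{R}) becomes
$$
R\equiv n^2\int_{u=-\infty}^0e^{n\sigma}\,dG
\equiv-n^2\int_{-\infty}^0v\,e^{nv+n\theta(v)}\,dv .
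$$
The integrals are taken coefficientwise in $y$. The change of variable
is justified by (\ref{subst}), since $v-u$ vanishes at $u=0$.

A product of $J$ terms of $n\theta$ contributes a multiple of $n^{J-d}$
to the coefficient of $y^\kappa$. To obtain $n^{-\delta}$ we need $J=c$,
that is, one term for each special point. Hence
$$
P_\kappa(0)=(-1)^d\,(d+1)!\,\prod_i\alpha(\kappa_i).
$$
The constants $\alpha(\kappa_i)$ are determined by (\ref{c1}), and we
get the stated formula. \qed

\section{Proofs of the results in arbitrary genus}\label{S6}

Here we establish two properties of the white vertices of $V*W$ and
combine them with Section~\ref{S3}.

\subsection{The algebra for arbitrary poles}

Let $t_0=0$ and $q_i=z_ie^{-\psi(z_i)}$. Put $D_i=q_i\,\p/\p q_i$ and
$$
W_{g,m}=\sum_\mu\frac{\p^mW_g}{\p p_{\mu_1}\cdots\p p_{\mu_m}}
\Big|_{p=0}\;q_1^{\mu_1}\cdots q_m^{\mu_m}.
$$
We use a theorem of Bychkov, Dunin-Barkowski, Kazarian and
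Shadrin~\cite[Theorem~1.1]{BDKS}. In our case it states that
$$
D_1W_{0,1}=z_1,\qquad
W_{0,2}=\log\frac{z_1^{-1}-z_2^{-1}}{q_1^{-1}-q_2^{-1}},
$$
and that every other $W_{g,m}$ is, up to a constant, a finite sum of
terms
\begin{equation}\label{bdks}
D_1^{j_1}\cdots D_m^{j_m}\,
\frac{N}{\prod_i\bigl(1-z_i\psi'(z_i)\bigr)},
\end{equation}
where $N$ is a polynomial in the $z_i$, the $1/(z_i-z_j)$ and the
$\psi^{(k)}(z_i)$.

\begin{lemma}\label{laurent}
Let $\widetilde W$ be a derivative of $W_g$ in the variables $t$, of
positive order, taken at $t=0$. Then for each $m$ the number
$\p_\mu\widetilde W|_{x=0}$ is a Laurent polynomial in
$\mu_1,\dots,\mu_m$.
\end{lemma}

\paragraph{Proof.}
A derivative in $t_0$ multiplies this number by $n$. If $g=0$, $m=2$ and
only $t_0$ is involved, we get a nonnegative power of $n$ by the Hurwitz
formula. So it suffices to treat the coefficients of the monomials in
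$t_1,t_2,\dots$, omitting the monomial~$1$ when $(g,m)=(0,2)$.

Let $f$ be such a coefficient of $D_1\cdots D_mW_{g,m}$, with the $q_i$
fixed. In all cases it is a coefficient of a finite sum of terms
(\ref{bdks}), because the additional term $-q_1q_2/(q_1-q_2)^2$ that
appears for $(g,m)=(0,2)$ does not depend on $t$. By
Lemma~\ref{residue}, $f$ is a rational function of the $Y_i=Y(q_i)$
with poles only at $Y_i=1$ and $Y_i=Y_j$. Since $f$ is a power series,
the diagonal poles cancel. So $f\in\A^{\otimes m}$.

Apply the functional $Q[\,\cdot\,]$ in the $i$th variable. On a term
(\ref{bdks}), each $D_i$ becomes a factor $n$. Further,
$dS=-(1-z_i\psi'(z_i))\,dz_i/z_i$ cancels the $i$th denominator. The
remaining form is regular at $z_i=1$, so the residue is zero. Hence $f$
lies in the $m$th tensor power of the span of $1$ and the $D^kZ$,
$k\in\Z$. This implies the assertion. \qed

\paragraph{Proof of Theorem~\ref{T4}.}
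By Proposition~\ref{contents} and Lemma~\ref{graphs}(i), the series
$F_{g;\kappa}$ is a polynomial in finitely many series $\widetilde W$.
The property stated in Lemma~\ref{laurent} is preserved by products.
This proves the second assertion. Substituting
$x_b=\xi_be^{-b\phi_0}$, we see that each homogeneous component of
$F_{g;\kappa}$ in the variables $\xi_b$ is a polynomial in the $\phi_j$.
The same holds for $\Delta^KF_{g;\kappa}$, where $\Delta=1-\phi_1$. It
remains to show that this series has bounded degree in the $\xi_b$.

For this we use the graphs of Proposition~\ref{glue}, at $t=\eta=0$.
For fixed $g$ and $\kappa$ they have at most $\ell$ black vertices, a
bounded number of edges, and a bounded number of factors $x_b$ at the
black vertices. Since $|\mu|=|\nu|$ at each black vertex, the
exponentials in Lemma~\ref{single} turn every one of these factors $x_b$
into $\xi_b$. So each weight is a series of bounded degree in $\xi$,
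divided by $\Delta$ to the power $\sum K_{g_v,l_v}$, the sum being over
the white vertices.

By Euler's formula, the nonnegative numbers $2g_v-2+2l_v$ at the white
vertices add up to at most $2g-2+2\ell$. A nonzero $K_{g_v,l_v}$ equals
$(2g_v-2+2l_v)+3g_v-3$. So if there is at least one of them, their sum
is at most $5g-5+2\ell$. This finishes the proof. \qed

\subsection{The exponents and the coefficient of $A_n$}

In this subsection all poles are simple. The {\em degree} of an element
of $\A$ is its degree as a rational function of $Y$. We extend it by
$\deg\hbar=1$ and $\deg t_k=1-k$. The operator $D=Z\,d/dY$ lowers the
degree by at least~1.

The next proof uses the Toda lattice, whose role in this problem is well
known~\cite{OP,DYZ}. We present it through orthogonal polynomials.

\begin{lemma}\label{toda}
The series $W-H$ lies in $\A[[\hbar,t]]$ and has degree at most~$3$.
\end{lemma}

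\paragraph{Proof.}
We begin with the terms linear in $t$. By Lemma~\ref{single}, for
nonempty $\nu$ the series $\eps^{l(\nu)-1}q^{|\nu|}\p_\nu H$ has degree
at most $|\nu|+l(\nu)$. For simple poles, $l(\mu)=|\nu|$ in
(\ref{evol}). Dividing (\ref{evol}) by $\tau$, we see that
$\p W/\p t_k|_{t=0}$ has coefficients in $\A$ and degree at most $k+2$,
as required. In particular, $\deg DH\le2$.

Let $T$ be the substitution $\psi(z)\mapsto\psi(z+\hbar)$. It acts on
our series as the exponential of
$$
\hbar\Bigl(D+\sum_{k\ge0}(k+1)\,t_{k+1}\frac{\p}{\p t_k}\Bigr).
$$
So $T^{\pm1}$ neither raises the degree nor lowers the order in $t$.

Fix a large integer $N$. Consider the measure with masses
$$
\frac{(q/\hbar^2)^i}{i!^2}\,\exp\sum_{j=1}^i\psi\bigl(\hbar(j-N)\bigr)
$$
at the points $z=\hbar(i-N)$, $i\ge0$. Take the ensemble of $N+a$
particles distributed according to this measure, with the squared
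Vandermonde determinant as interaction. Put $i_k=\lambda_k+N+a-k$ and
use
$$
\frac{\dim\lambda}{|\lambda|!}=
\frac{\prod_{k<l}(i_k-i_l)}{\prod_k i_k!}.
$$
It follows that the partition function, divided by its term with
$\lambda=\emptyset$, is $T^a\tau$ modulo $q^{N+a+1}$.

Let $J$ be the Jacobi matrix of the measure, with indices starting
from~0. We use three classical identities. They are algebraic in the
moments, so they hold for formal $t$. The entry $J_{ii}$ is the
difference of the means of $\sum z$ for $i+1$ and for $i$ particles. The
product $J_{i-1,i}J_{i,i-1}$ is the variance of $\sum z$ for $i$
particles. For $N$ particles and polynomials $G_1,G_2$, the covariance
of $\sum G_1(z)$ and $\sum G_2(z)$ equals
\begin{equation}\label{cov}
\sum_{i<N\le l}G_1(J)_{il}\;G_2(J)_{li}.
\end{equation}
Thus for $i=N+a$ and $N\to\infty$ we have, coefficientwise in $q$,
\begin{equation}\label{entries}
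J_{ii}\to\hbar a+\hbar^{-1}T^a(T-1)DW,\qquad
J_{i-1,i}J_{i,i-1}\to T^aD^2W.
\end{equation}

Choose $G_1$, $G_2$ homogeneous in $z,\hbar$, with
$G_1(z)-G_1(z-\hbar)=\hbar z^j$ and $G_2(z)-G_2(z-\hbar)=\hbar z^k$.
Then the covariance tends to $\p^2W/\p t_j\p t_k$. The sum (\ref{cov})
runs over closed paths crossing the edge between $N-1$ and $N$. So this
derivative is the product of $D^2W$ and a polynomial of degree at most
$j+k$ in $\hbar$ and the series (\ref{entries}).

Suppose the lemma holds up to some order in $t$. Up to this order, $DW$
has degree at most~2, and the series (\ref{entries}) have degree at
most~1. Hence $t_jt_k\,\p^2W/\p t_j\p t_k$ has coefficients in $\A$ and
degree at most $(1-j)+(1-k)+(j+k+1)=3$ for two more orders. The lemma
follows by induction. \qed

\paragraph{Proof of Theorem~\ref{T3}.}
(i) The lower bound is the case of simple poles of Theorem~\ref{T4}. For
the upper bound, take a graph of $V*W$ contributing to $f_{g;\kappa}$.
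Let it have $N_\circ$ white vertices, $N_\bullet$ black vertices, $E$
edges with indices $k_e$, and first Betti number $b_1$. Each black
vertex involves one special point, so $N_\bullet\ge c$.

By Lemma~\ref{toda}, a white vertex has degree at most
$3-2g_v+\sum(k_e-1)$, the sum being over its edges. By
Proposition~\ref{contents}, the sum of $k_e+2$ over all edges is
$d+\sum_{\rm black}(2-2g_v)$. So the weight has degree at most
$$
3N_\circ+2N_\bullet-3E+d-2\sum_vg_v
=d-N_\bullet+3-2g-b_1\le\delta+3-2g .
$$

(ii) We use Proposition~\ref{lambert}. Let $u_0=1+O(y)$ be the root of
$\Delta$, and put $u=u_0+z$. Then $\Delta$ is $z$ times a unit of
$\Q[[z,y]]$. Moreover, $u_0$ is the critical point of $S$, so
$S=\gamma+O(z^2)$ with $\gamma=\gamma(\Psi)$. The limit formula for
$\gamma$ follows from (\ref{gamma}). By Lemma~\ref{residue} and
(\ref{subst}), for $f\in\A[[y]]$ we have
$$
Q[f](n)=e^{n\gamma}\,\Res_{z=0}f\,e^{n(S-\gamma)}\,dS .
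$$

The series $D^2f_0$ is regular at $z=0$, so $Q_0=0$. For $f=Df_1$ the
form $f\,dS=-df_1$ has a simple pole with residue $1/24$, so
$Q_1=1/(24n)$. For $g\ge2$ we have $f_g=O(z^{5-5g})$. The coefficient of
$n^k$ in $e^{n(S-\gamma)}dS/dz$ is $O(z^{2k+1})$, so it contributes to
the residue only if $2k+2\le5g-5$. This finishes the proof. \qed

\end{document}
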